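\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}

\title{Deterministic Compression with Uncertain Priors, without Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender draws one of $N$ messages from a distribution $P$, and the receiver
knows each probability only to within a factor $2^\Delta$. Haramaty and Sudan
showed that if an $\epsilon$ fraction of the probability mass may be dropped,
then $\exp(H(P)/\epsilon+\Delta\log^*N)$ bits suffice, with no shared
randomness. Their proof colors a graph on chains of sets by repeated hashing.
We give a short, explicit proof that uses neither graphs nor hashing. The
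sender reveals a few bits of her message, and then conveys the positions of
those bits by the same method. Separately, we use a standard polynomial
fingerprint to obtain their zero-error bound $O(H(P)+\Delta+\log\log N)$, and
to match the constants in the exponent that their analysis gives.
\end{abstract}

\section{Introduction}

Alice wants to tell Bob which book she has picked from a catalogue numbered
$0,\ldots,N-1$. Bob has a shortlist that contains her pick. Alice has not seen
it, but she can name five books that are sure to include everything on it.
Any five numbers can be told apart by four bit positions: for each pair take
the lowest position where the two differ, and at most four distinct positions
arise. So four bits of Alice's number would identify the book, if only Bob
knew which positions they came from. Writing the positions down costs about
$4\log\log N$ bits.

Suppose, however, that Bob can name nine books that are sure to include
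Alice's five. By the same rule he finds at most eight positions, and Alice's
positions are among them. Once again Alice has something to say and Bob has a
shortlist for it, but the catalogue now has only about $\log N$ entries. If
the two can keep outbidding each other's lists, then after $\log^*N$ such
steps there is nothing left to say. In this paper we show that this
observation proves the main theorem of Haramaty and Sudan~\cite{HS}.

The setting is compression with uncertain priors, proposed by Juba, Kalai,
Khanna and Sudan~\cite{JKKS} as a model of natural communication. Alice's
message comes from a distribution $P$, while Bob holds a distribution $Q$ that
agrees with $P$ pointwise up to a factor $2^\Delta$. With shared randomness,
$H(P)+2\Delta+O(1)$ bits suffice~\cite{JKKS}, and Braverman and Juba~\cite{BJ}
showed that the term $2\Delta$ is essentially optimal. Haramaty and Sudan gave
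two deterministic schemes. One is a single application of hashing, and depends
on $N$ through $\log\log N$. The other, which accounts for most of their work,
depends on $N$ only through $\log^*N$.

Golowich~\cite{Gol} studied the coloring problem behind the second scheme, and
improved both its upper and lower bounds when $N$ is very large relative to
the other parameters. His upper bounds go through graph homomorphisms and
independent set systems. More recently, Hu and Tang~\cite{HT} identified a
message by a prefix of its binary name, long enough to separate it from its
likely rivals. Such a prefix is short when names are random, but may have
$\log N$ bits in the worst case. We know of no earlier proof of the $\log^*N$
bound that avoids the coloring problem.

\subsection{Formal definitions and main results}

The set of messages is $U=\{0,\ldots,N-1\}$, where $N\ge2$. Logarithms are to
base $2$, $\log^{(i)}$ is the $i$-fold iterated logarithm, and $\log^*N$ is
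the least $i$ with $\log^{(i)}N\le1$. The entropy of a distribution $P$ on $U$
is $H(P)=\mathbf{E}_{m\sim P}[\log(1/P(m))]$. Two distributions $P,Q$ are
\emph{$\Delta$-close} if $2^{-\Delta}P(x)\le Q(x)\le2^{\Delta}P(x)$ for all
$x\in U$.

\begin{definition}[Uncertain compression scheme~\cite{HS}]
A \emph{$(\Delta,\epsilon,L)$-UCS} is a pair of deterministic maps. The
encoder takes a distribution $P$ on $U$ and a message $m$ to
$E(P,m)\in\{0,1\}^*\cup\{\bot\}$. The decoder takes a distribution $Q$ and an
encoding $y$ to $D(Q,y)\in U\cup\{\bot\}$, with $D(Q,\bot)=\bot$. For every
distribution $P$ we require:
\begin{enumerate}
\item $D(Q,E(P,m))=m$ whenever $Q$ is $\Delta$-close to $P$ and
$E(P,m)\ne\bot$;
\item $\Pr_{m\sim P}[E(P,m)=\bot]\le\epsilon$;
\item $\mathbf{E}_{m\sim P}[\,|E(P,m)|\,]\le L(P)$, where $\bot$ counts as one
bit.
\end{enumerate}
\end{definition}

The following are Theorems 1.3 and 1.4 of the arXiv version of~\cite{HS}. The
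second is our main concern.

\begin{theorem}\label{thm:zero}
For all $\Delta\ge0$ there is a $(\Delta,0,L)$-UCS with
\[
L(P)=2H(P)+4\Delta+2\log\lceil\log N\rceil+2=O(H(P)+\Delta+\log\log N).
\]
\end{theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that for all $\epsilon>0$ and
$\Delta\ge0$ there is a $(\Delta,\epsilon,L)$-UCS with
\[
L(P)=c^{\,H(P)/\epsilon+\Delta\log^*N}.
\]
\end{theorem}

The constant $c$ is left unspecified in the statement in~\cite{HS}, but the
analysis there ends with the bound $2^{H(P)/\epsilon+2\Delta\log^*N+O(1)}$.
Our basic scheme may use the cube of this many bits. One further step, which
Theorem~\ref{thm:main} does not need, recovers the sharper bound as well
(Theorem~\ref{thm:sharp}). The results of~\cite{HS} on uncertainty graphs and
on special families of distributions are neither used nor reproved here.

\subsection{Techniques: Branching positions}

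As in~\cite{HS}, each player turns a prior into a chain of nested sets by
applying a sequence of thresholds, and closeness of the priors makes the two
chains interleave. This reduction, and the use of Markov's inequality to drop
unlikely messages, are due to Haramaty and Sudan. What we replace is the core
of their proof, the compression of a chain.

They obtain isolating hash families by the probabilistic method. They then
color chains inductively, hashing the color of a prefix away from the colors
of all nearby chains. A recurrence bounds the number of colors, a second
induction shows that the coloring is proper, and Bob decodes by searching for
a chain of the right color.

We use one operation instead. It takes a set $X$ of integers to the set
$\partial X$ of positions at which its binary trie branches. The operation is
old. The bits at these positions form the ``sketch'' in the fusion trees of
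Fredman and Willard~\cite{FW}, and repeatedly passing to a first differing
position is how Cole and Vishkin~\cite{CV} obtain a $\log^*$ bound (their work
also inspired~\cite{HS}). Our contribution is to let the object being
transmitted be a \emph{set}, and to exploit that $\partial$ is monotone. It
therefore maps interleaved chains to interleaved chains, of smaller sets, in an
exponentially smaller universe. The problem reduces to itself, and Alice never
has to consider any chain but her own.

\paragraph{Organization of this paper.}
Section~\ref{sec:chains} shows how to compress chains, and
Section~\ref{sec:ucs} builds the compression schemes. The whole proof of
Theorem~\ref{thm:main} consists of Sections~\ref{sec:chains}
and~\ref{ssec:main}.

\section{Interleaved Chains}\label{sec:chains}

We record four facts about branching positions in Section~\ref{ssec:prelim},
and apply them to chains in Section~\ref{ssec:chains}.

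\subsection{Preliminaries}\label{ssec:prelim}

Number the bits of a nonnegative integer $0,1,2,\ldots$, starting from the
least significant. For a finite set $X$ of nonnegative integers, let
\[
\partial X=\{\text{the lowest position at which $x$ and $y$ differ}
\;:\;x,y\in X,\ x\ne y\}.
\]
This is again a finite set of nonnegative integers, so we may form the
iterates $\partial^iX$, with $\partial^0X=X$. For a finite set $J$ of
positions, $x|_J$ denotes the string of bits of $x$ at the positions in $J$,
in increasing order of position.

\begin{lemma}\label{lem:branch}
Let $X,Y$ be finite sets of nonnegative integers.
\begin{enumerate}
\item If $X\subseteq Y$ then $\partial X\subseteq\partial Y$.
\item The map $x\mapsto x|_{\partial X}$ is injective on $X$.
\item If $X\subseteq[0,M)$ for a real $M>1$, then
$\partial X\subseteq[0,\log M)$.
\item If $X\ne\emptyset$ then $|\partial X|\le|X|-1$.
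\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from the definition. For (3), if $x$ and $y$
first differ at position $j$, then $2^j$ divides $x-y$, so $2^j\le|x-y|<M$.

For (4) use induction, the case $|X|=1$ being clear. If $|X|\ge2$, let
$j=\min\partial X$, and split $X$ into nonempty sets $X',X''$ according to bit
$j$. All elements of $X$ agree below position $j$, so
$\partial X=\{j\}\cup\partial X'\cup\partial X''$. This set has at most
$1+(|X'|-1)+(|X''|-1)=|X|-1$ elements.
\end{proof}

\subsection{Compression for chains}\label{ssec:chains}

A \emph{chain} of \emph{length} $t$ is a sequence $\A$ of sets
$A_0\subseteq\cdots\subseteq A_t\subseteq U$, and its \emph{size} is $|A_t|$.
A sequence $\B=\langle B_0,\ldots,B_{t-1}\rangle$ \emph{interleaves} $\A$ if
\[
A_0\subseteq B_0\subseteq A_1\subseteq B_1\subseteq\cdots
\subseteq B_{t-1}\subseteq A_t.
\]
For the rest of the paper let $k=\log^*N-1$, so that $1<\log^{(k)}N\le2$.

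\begin{lemma}\label{lem:chain}
Let $s\ge1$ be an integer. Each chain $\A$ of length $k$ and size at most $s$
can be assigned a string $C_s(\A)$ of exactly $s^3+2$ bits, so that $A_0$ can
be computed from $C_s(\A)$ and any $\B$ that interleaves $\A$.
\end{lemma}

\begin{proof}
Let $X_i=\partial^iA_i$ for $0\le i\le k$. Alice sends the set $X_k$ and the
lists
\[
L_i=\{\,x|_{X_{i+1}}:x\in X_i\,\},\qquad 0\le i<k.
\]
Bob computes $X_{k-1},\ldots,X_0=A_0$ in turn, using the identity
\begin{equation}\label{eq:decode}
X_i=\{\,x\in\partial^iB_i\;:\;x|_{X_{i+1}}\in L_i\,\}.
\end{equation}
To verify it, put $Y=\partial^iA_{i+1}$. Part (1) of Lemma~\ref{lem:branch}
gives $X_i\subseteq\partial^iB_i\subseteq Y$. Since $X_{i+1}=\partial Y$,
Part (2) says that $x\mapsto x|_{X_{i+1}}$ is injective on $Y$. So an element
of $Y$ is mapped into $L_i$ exactly when it lies in $X_i$, which
proves~\eqref{eq:decode}.

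It remains to count bits. By Part (3), $X_k\subseteq\{0,1\}$, so $X_k$ takes
two bits. By Part (4), $|X_i|\le\max(s-i,0)$. Hence $L_i$ is empty for
$i\ge s$, and every list has at most $s$ strings, each of length less than
$s$. The lists therefore fit in $s$ tables of $s\times s$ bits: write each
$w\in L_i$ as a row $0\cdots01w$ of table $i$, and fill unused rows with
zeros.
\end{proof}

Given the sets as lists of their elements, both players run in time polynomial
in $s$ and $\log N$.

\section{Uncertain Communication}\label{sec:ucs}

Sections~\ref{ssec:zero} and~\ref{ssec:main} are independent of each other,
and prove Theorems~\ref{thm:zero} and~\ref{thm:main} respectively.
Section~\ref{ssec:sharp} combines their tools to improve the exponent. In each
scheme the decoder may answer arbitrarily on inputs that do not arise from a
$\Delta$-close pair of priors.

\subsection{A zero-error scheme}\label{ssec:zero}

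The scheme here is that of~\cite{HS}, with the maximum-likelihood decoder
of~\cite{JKKS}. The only change is that the textbook polynomial fingerprint
(see, e.g.,~\cite{KN}) takes the place of their probabilistic construction.

For each $\ell\ge1$ fix a representation of the field $\F_{2^\ell}$ by
$\ell$-bit strings. A \emph{fingerprint} is a pair $(a,b)\in\F_{2^\ell}^2$. It
is written with $2\ell$ bits, so its length determines the field. A string
$z\in\{0,1\}^n$ \emph{matches} $(a,b)$ if $f_z(a)=b$, where
$f_z(T)=\sum_{j=0}^{n-1}z_jT^j$.

\begin{lemma}\label{lem:finger}
If $y\in S\subseteq\{0,1\}^n$ and $n\ge1$, then some fingerprint of at most
$2\log(n|S|)+2$ bits is matched by $y$ and by no other member of $S$.
\end{lemma}

\begin{proof}
Take the least $\ell$ with $2^\ell>n|S|$. For each $z\in S\setminus\{y\}$, the
nonzero polynomial $f_y-f_z$ has fewer than $n$ roots. So some
$a\in\F_{2^\ell}$ is a root of none of them, and $(a,f_y(a))$ works.
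\end{proof}

Regard messages as strings of $n=\lceil\log N\rceil$ bits.

\medskip\noindent\textbf{Encoding:} Let
$S=\{x\in U:P(x)\ge4^{-\Delta}P(m)\}$. Send the fingerprint that
Lemma~\ref{lem:finger} gives for $m$ and $S$.

\medskip\noindent\textbf{Decoding:} Among the messages that match the
fingerprint, output one, $\hat m$, that maximizes $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Since $m$ matches, we have
$P(\hat m)\ge2^{-\Delta}Q(\hat m)\ge2^{-\Delta}Q(m)\ge4^{-\Delta}P(m)$. Thus
$\hat m\in S$, and so $\hat m=m$. If $P(m)>0$ then $|S|\le4^\Delta/P(m)$, so
at most $2\log(1/P(m))+4\Delta+2\log n+2$ bits are sent. Averaging over
$m\sim P$ gives the theorem.
\end{proof}

\subsection{Compression with error}\label{ssec:main}

We now obtain interleaved chains from the priors. For an integer $s\ge1$
define thresholds
\[
\theta_i=4^{\Delta(k-i)}/s,\qquad 0\le i\le k.
\]

\noindent\textbf{Encoding:} Given $P$ and $m$, use the first rule that
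applies.
\begin{enumerate}
\item If $P(m)<2^{-H(P)/\epsilon}$, output $\bot$.
\item If $P(m)>2^{\Delta-1}$, send the empty string.
\item Let $s=\lceil4^{\Delta k}/P(m)\rceil$, let $A_0=\{m\}$, and let
$A_i=\{x:P(x)\ge\theta_i\}$ for $1\le i\le k$. Send $C_s(\A)$.
\end{enumerate}
(Rule 2 serves only to remove a constant factor from the final bound.)

\medskip\noindent\textbf{Decoding:} On $\bot$ output $\bot$, and on the empty
string output the most likely message under $Q$. Otherwise read off $s$ from
the length $s^3+2$ of the string, and let
$B_i=\{x:Q(x)\ge2^{-\Delta}\theta_i\}$ for $0\le i<k$. Compute $A_0$ by
Lemma~\ref{lem:chain} and output its element.

\medskip
We check correctness first, and then the error and the length.

\begin{lemma}\label{lem:correct}
The encoder is well defined. If $P,Q$ are $\Delta$-close and $E(P,m)\ne\bot$,
then $D(Q,E(P,m))=m$.
\end{lemma}

\begin{proof}
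Under Rule 2 we have $Q(m)>1/2$, so the decoder outputs $m$. Under Rule 3 we
have $P(m)\ge\theta_0\ge\cdots\ge\theta_k=1/s$. So $\A$ is a chain, and its
size is at most $s$ because each element of $A_k$ has probability at least
$1/s$. For $0\le i<k$, closeness gives
\[
P(x)\ge\theta_i\ \Longrightarrow\ Q(x)\ge2^{-\Delta}\theta_i
\ \Longrightarrow\ P(x)\ge4^{-\Delta}\theta_i=\theta_{i+1}.
\]
Hence $A_i\subseteq B_i\subseteq A_{i+1}$, and Lemma~\ref{lem:chain} returns
$A_0=\{m\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The encoder outputs $\bot$ only when $\log(1/P(m))>H(P)/\epsilon$. By Markov's
inequality this has probability at most $\epsilon$ (and probability $0$ if
$H(P)=0$).

Let $u=H(P)/\epsilon+\Delta\log^*N$. If $u<1$ then
$2^{-H(P)/\epsilon}>2^{\Delta-1}$, so Rule 3 is never reached and every
encoding has length at most $1$. If $u\ge1$, then under Rule 3 we have
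$s\le\lceil4^u\rceil\le2\cdot4^u$, so the length is
$s^3+2\le10\cdot64^u\le640^u$. Thus $c=640$ works in both cases.
\end{proof}

\subsection{The constants in the exponent}\label{ssec:sharp}

With one more set in the chain, Alice can send a fingerprint of her string in
place of the string itself. This step requires a count of nearby chains, of
the kind used in~\cite{HS,Gol}.

\begin{lemma}\label{lem:short}
Let $s\ge1$ be an integer. Each chain $\A$ of length $k+1$ and size at most
$s$ can be assigned a string of $O(s)$ bits, so that $A_0$ can be computed
from this string, the number $s$, and any $\B$ that interleaves $\A$.
\end{lemma}

\begin{proof}
Put $A_{-1}=B_{-1}=\emptyset$. Call a chain $\A'$ of length $k$ \emph{nearby}
if $A_{i-1}\subseteq A'_i\subseteq A_{i+1}$ for $0\le i\le k$. A nearby chain
is determined by the index at which each $x\in A_{k+1}$ first enters it, taken
to be $k+1$ if $x$ never does. This index is within $1$ of the index at which
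$x$ enters $\A$, so there are at most $3^s$ nearby chains. Alice sends the
fingerprint that Lemma~\ref{lem:finger} gives for
\[
y=C_s(\langle A_0,\ldots,A_k\rangle)\qquad\text{and}\qquad
S=\{C_s(\A'):\A'\text{ is nearby}\}.
\]
It has at most $2\log((s^3+2)3^s)+2=O(s)$ bits.

Bob finds a chain $\A'$ of length $k$ such that
$B_{i-1}\subseteq A'_i\subseteq B_i$ for $0\le i\le k$ and $C_s(\A')$ matches
the fingerprint. One exists, namely $\langle A_0,\ldots,A_k\rangle$. Every
such chain is nearby, since $A_{i-1}\subseteq B_{i-1}$ and
$B_i\subseteq A_{i+1}$. Therefore $C_s(\A')=y$, and Bob obtains $A_0$ from $y$
and $\langle B_0,\ldots,B_{k-1}\rangle$ by Lemma~\ref{lem:chain}.
\end{proof}

\begin{theorem}\label{thm:sharp}
For all $\epsilon>0$ and $\Delta\ge0$ there is a $(\Delta,\epsilon,L)$-UCS
with $L(P)=2^{H(P)/\epsilon+2\Delta\log^*N+O(1)}$.
\end{theorem}

\begin{proof}
Use the scheme of Section~\ref{ssec:main}, with $k+1=\log^*N$ in place of $k$
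in the definitions of $s$, $\theta_i$, $\A$ and $\B$. Under Rule 3, send
$1^s0$ followed by the string from Lemma~\ref{lem:short}. The proofs of
correctness and of the error bound are unchanged, except that Bob reads $s$
from the prefix and applies Lemma~\ref{lem:short}. The length is $O(s)$, and
$s\le\lceil2^{H(P)/\epsilon+2\Delta\log^*N}\rceil$.
\end{proof}

\end{document}
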